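\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CCat}{\mathbf{C}}
\newcommand{\FI}{\mathrm{FI}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Free modules over categories of FI type:\\
a short proof through gradings by subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}
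\maketitle

\begin{abstract}
Gadish's approach to representation stability rests on one theorem: over a
category of $\FI$ type, free modules are closed under tensor products and
duals, with control on degrees, and their coinvariants stabilize. We give a
short, self-contained proof. A module is free exactly when it can be graded by
subobjects. A tensor product is then graded by joins, and a dual is formed one
piece at a time.

We also revisit the two applications to finitely-generated modules. The
stabilization theorem holds as stated. The Noetherian theorem does not: we give
a counterexample, and prove the theorem under an extra hypothesis that is both
necessary and sufficient.
\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the main theorem of Gadish's work on
categories of $\FI$ type \cite{Ga}, stated below as Theorem \ref{thm:free}. The
proof consists of two short lemmas, \ref{lem:join} and \ref{lem:graded}, and
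three formulas, \eqref{eq:tensor}, \eqref{eq:dual} and \eqref{eq:coinv}. The
rest of the paper recalls the definitions and derives the consequences.
Theorems \ref{thm:char}--\ref{thm:fg} correspond, in order, to the four headline
theorems of \cite{Ga}, which we always cite in its arXiv version.

\subsection{Motivation}
Let $\FI$ denote the category of finite sets with injective maps. The simplest
free $\FI$-modules assign to a set the vector space spanned by its $k$-element
subsets. A tensor product of two of these is spanned by pairs of subsets
$(A,B)$. Sorting the pairs by their union gives the classical identity
$$
\binom{n}{k}\binom{n}{l}=\sum_{r=\max(k,l)}^{k+l}
\frac{r!}{(r-k)!\,(r-l)!\,(k+l-r)!}\binom{n}{r}.
$$
The coefficients are independent of $n$ because the pairs with a given union $D$
can be listed without looking outside $D$. We will see that the same reason
accounts for the freeness of tensor products over every category of $\FI$ type.

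\subsection{Earlier proofs and related work}
Closure under tensor products has been established in several settings.
\begin{enumerate}
\item Church-Ellenberg-Farb \cite{CEF} obtain it for $\FI$ from their
classification of $\FI\#$-modules.
\item Aguiar-Ferrer Santos-Moreira \cite[\S2]{AFM} sort pairs of subsets by
their union to relate the Hadamard and Heisenberg products of species. This is
formula \eqref{eq:tensor} below in the case of $\FI$.
\item Garner-Street \cite[Proposition 7.3]{GS} show that the Dold-Kan type
equivalences of Lack-Street \cite{LS} carry pointwise tensor products to
products of the same kind, with subobjects in place of subsets.
\item Gadish \cite{Ga} treats all categories of $\FI$ type, by decomposing a
product of two representable functors equivariantly. His is the only proof of
the whole of Theorem \ref{thm:free} that we know.
\item Pol-Strickland \cite[Propositions 4.11 and 8.7]{PS} prove an analog for
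categories of finite groups and surjections, also starting from representable
functors.
\end{enumerate}
The idea of summing over pairs with a given join is thus due to the authors in
2 and 3. Our contribution is to combine it with a criterion for freeness that
can be checked by inspection, so that no classification theorem or equivalence
of categories is needed.

Compared with \cite{Ga}, this removes the push-out sets and their three group
actions, the two mutually inverse natural transformations, the verification that
these are independent of choices, and the passage from sets to modules through
balanced tensor products. It also removes the construction of a non-degenerate
pairing for duals. Weak push-outs are used once, to bound the degree. The
computations of characters and of coinvariants were already short in \cite{Ga},
and we keep them.

\subsection{Categories of $\FI$ type and free modules}
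For objects of a category $\CCat$, write $G_c$ for the automorphism group of
$c$, and write $c\leq d$ when there is a morphism $c\to d$. The next two
definitions are those of \cite{Ga}.

\begin{definition}[\textbf{$\FI$ type}]
The category $\CCat$ has \emph{$\FI$ type} when the following axioms hold.
\begin{enumerate}
\item Each set $\Hom(c,d)$ is finite.
\item All morphisms are monic and all endomorphisms are invertible.
\item Any two morphisms $c\to d$ differ by composition with an element of $G_d$.
\item Up to isomorphism, each object has finitely many objects below it.
\item Pullbacks and weak push-outs (Definition \ref{def:wpo}) exist.
\end{enumerate}
\end{definition}

From now on $\CCat$ has $\FI$ type. A \emph{$\CCat$-module} is a functor
$x\mapsto M_x$ from $\CCat$ to complex vector spaces. Sums and tensor products
are taken objectwise, and $M_x/G_x$ denotes the coinvariants.

\begin{definition}[\textbf{Free modules and degree}]
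A $\CCat$-module $M$ is \emph{free} if
$$
M\cong\bigoplus_c \Ind_c(V_c),\qquad
\Ind_c(V)_x=\C[\Hom(c,x)]\otimes_{G_c}V,
$$
for finitely many objects $c$ and finite-dimensional $G_c$-representations
$V_c$. We write $\deg M\leq d$ if $c\leq d$ whenever $V_c\neq 0$.
\end{definition}

Free modules are tied to the character polynomials of \S\ref{subsec:char} as
follows.

\begin{thmx}[\textbf{Characters of free modules} \cite{Ga}]\label{thm:char}
The characters of the free modules of degree $\leq d$ are character polynomials
of degree $\leq d$, and they span the space of all such polynomials.
\end{thmx}

The main theorem is the next one. The sum $c_1+c_2$ is explained in Definition
\ref{def:sum}.

\begin{thmx}[\textbf{Structure of free modules} \cite{Ga}]\label{thm:free}
Let $M$ and $N$ be free modules over a category of $\FI$ type.
\begin{enumerate}
\item The module $M\otimes N$ is free.
\item Degree is an isomorphism invariant. One has $\deg(M\oplus N)\leq c$
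exactly when $\deg M\leq c$ and $\deg N\leq c$. If $\deg M\leq c_1$ and
$\deg N\leq c_2$, then $\deg(M\otimes N)\leq c_1+c_2$.
\item The dual representations $\Hom_\C(M_x,\C)$ form a free module $M^*$ of the
same degree as $M$. Evaluation is a module map from $M^*\otimes M$ to the
constant module $\C$.
\item If $\deg M\leq c$, then the natural map $M_d/G_d\to\colim M$ is an
isomorphism for every $d\geq c$. In particular these coinvariant spaces are
canonically isomorphic.
\end{enumerate}
\end{thmx}

\subsection{Application 1: Stable inner products}
\begin{cor}[\textbf{Intertwiners and inner products} \cite{Ga}]\label{cor:inner}
For free modules $M,N$ of degrees $\leq c_1$ and $\leq c_2$, the spaces
$\Hom_{G_d}(M_d,N_d)$ with $d\geq c_1+c_2$ are all identified with
$\colim(M^*\otimes N)$.

For character polynomials $P,Q$ of degrees $\leq c_1$ and $\leq c_2$, the
product $PQ$ is a character polynomial of degree $\leq c_1+c_2$, and
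$\langle P,Q\rangle_{G_d}$ takes the same value for all $d\geq c_1+c_2$.
\end{cor}

\subsection{Application 2: Finitely-generated modules}
It is asserted in \cite{Ga} that over any category of $\FI$ type, submodules of
finitely-generated modules are finitely generated. This is false in that
generality, as Proposition \ref{prop:example} shows. The correct statement
involves \emph{antichains}, i.e.\ sets of pairwise incomparable objects.

\begin{thmx}[\textbf{Noetherian criterion}]\label{thm:noeth}
For a category $\CCat$ of $\FI$ type the following are equivalent.
\begin{enumerate}
\item All submodules of finitely-generated $\CCat$-modules are finitely
generated.
\item For each object $c$, there is no infinite antichain of objects $\geq c$.
\end{enumerate}
\end{thmx}

The last theorem is deduced in \cite{Ga} from the Noetherian assertion. We prove
it directly, with no hypothesis on antichains.

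\begin{thmx}[\textbf{Eventual stabilization}]\label{thm:fg}
Let $M$ be a finitely-generated $\CCat$-module. There is an upward-closed,
cofinal collection of objects $U$ such that $M_x/G_x\to M_y/G_y$ is an
isomorphism whenever $x\in U$ and $y\geq x$. For each free module $F$, the
spaces $(F\otimes M)_x/G_x$ and $\Hom_{G_x}(F_x,M_x)$ stabilize in the same
sense.
\end{thmx}

\section{Preliminaries}
We replace $\CCat$ by a skeleton. Since endomorphisms are invertible, $\leq$ is
then a partial order. We need two more definitions from \cite{Ga}.

\begin{definition}[\textbf{Weak push-out}]\label{def:wpo}
Given a span $a\leftarrow p\to b$, consider all pairs $a\to z\leftarrow b$ that
complete it to a pullback square. A \emph{weak push-out} is an initial such pair
$a\to a\amalg_p b\leftarrow b$: each of the pairs is obtained from it by
composing with a unique morphism $a\amalg_p b\to z$.
\end{definition}

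\begin{definition}[\textbf{Sum of objects}]\label{def:sum}
The notation $d\geq c_1+c_2$ means that $d\geq c_1\amalg_p c_2$ for every span
$c_1\leftarrow p\to c_2$. Degree $\leq c_1+c_2$ means degree $\leq d$ for every
such $d$.
\end{definition}

\subsection{The lattice of subobjects}
A \emph{subobject} of $x$ of \emph{type} $c$ is a class
$[\alpha]\in\Hom(c,x)/G_c$. Let $\Sub(x)$ be the set of subobjects of all types,
ordered by $[\alpha]\subseteq[\beta]$ when $\alpha$ factors through $\beta$.
This poset is finite by axioms 1 and 4. It has a largest element
$1_x=[\mathrm{id}_x]$, and pullbacks give it meets. So any two subobjects have a
join $A\vee B$, namely the meet of their common upper bounds.

A morphism $f\colon x\to y$ acts on subobjects by $f[\alpha]=[f\alpha]$. Because
$f$ is monic,
\begin{equation}\label{eq:interval}
f\colon\Sub(x)\longrightarrow\{E\in\Sub(y)\mid E\subseteq[f]\}
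\quad\text{is an isomorphism of posets.}
\end{equation}
The target is closed under joins in $\Sub(y)$, so $f(A\vee B)=fA\vee fB$.

\begin{lem}[\textbf{The size of a join}]\label{lem:join}
Suppose $1_x=A\vee B$, where $A$ and $B$ have types $a\leq c_1$ and $b\leq c_2$.
Then $x\leq c_1\amalg_p c_2$ for some span $c_1\leftarrow p\to c_2$. For given
$c_1$ and $c_2$ there are only finitely many such $x$.
\end{lem}
\begin{proof}
Let $a\leftarrow p\to b$ be the pullback of representatives of $A$ and $B$. The
induced morphism $a\amalg_p b\to x$ represents a subobject containing $A$ and
$B$. This subobject must be $1_x$, so $x=a\amalg_p b$.

Prolong the span along morphisms $a\to c_1$ and $b\to c_2$, and put
$z=c_1\amalg_p c_2$. Then $p$ is the pullback of $c_1\to z\leftarrow c_2$. As
$a\to c_1$ and $b\to c_2$ are monic, it is also the pullback of
$a\to z\leftarrow b$. Hence $x=a\amalg_p b\leq z$. Finally, by axioms 1 and 4
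there are finitely many spans between $c_1$ and $c_2$, and finitely many objects
below each resulting $z$.
\end{proof}

\subsection{Character polynomials}\label{subsec:char}
If $\sigma\in G_x$ fixes a subobject $[\alpha]$ of type $c$, then
$\sigma\alpha=\alpha\psi$ for a unique $\psi\in G_c$. Changing the
representative $\alpha$ conjugates $\psi$. For a conjugacy class
$\mu\subseteq G_c$, let $\binom{X}{\mu}(\sigma)$ count the fixed subobjects of
type $c$ for which $\psi\in\mu$. A \emph{character polynomial} is a linear
combination of the functions $\binom{X}{\mu}$. It has degree $\leq d$ if only
objects $c\leq d$ are used.

\section{Free $\CCat$-modules}
In this section we characterize free modules by a grading, and read off Theorem
\ref{thm:char} and the first three parts of Theorem \ref{thm:free}.

\begin{definition}[\textbf{Grading by subobjects}]
A \emph{grading} of a $\CCat$-module $M$ is a decomposition
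$$
M_x=\bigoplus_{A\in\Sub(x)}M[A]\qquad\text{for every object }x,
$$
such that each $f\colon x\to y$ carries $M[A]$ isomorphically onto $M[fA]$. We
abbreviate the $G_c$-representation $M[1_c]$ to $M[c]$, and call the grading
\emph{finite} if $\sum_c\dim M[c]<\infty$.
\end{definition}

In particular, a morphism $\alpha\colon c\to x$ carries $M[c]$ isomorphically
onto the piece indexed by $[\alpha]$.

\begin{lem}[\textbf{Free means graded}]\label{lem:graded}
The module $M=\bigoplus_c\Ind_c(V_c)$ has a grading with $M[c]\cong V_c$.
Conversely, every graded module $M$ is isomorphic to $\bigoplus_c\Ind_c(M[c])$.
So a module is free if and only if it has a finite grading.
\end{lem}
\begin{proof}
For $A=[\alpha]$ of type $c$ put $M[A]=\alpha\otimes V_c$. Morphisms are monic,
so $G_c$ acts freely on $\Hom(c,x)$. Therefore $M_x$ is the direct sum of these
pieces, and $v\mapsto\alpha\otimes v$ identifies $V_c$ with $M[A]$. A morphism
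$f$ sends $\alpha\otimes v$ to $f\alpha\otimes v$, so this is a grading.

Conversely, let $M$ be graded. The module map $\bigoplus_c\Ind_c(M[c])\to M$
given by $\alpha\otimes v\mapsto\alpha(v)$ is an isomorphism on the piece
indexed by each $[\alpha]$, and hence is an isomorphism.
\end{proof}

\begin{note}\label{note:degree}
The images of the non-invertible morphisms into $c$ span
$\bigoplus_{A\neq 1_c}M[A]$. So $M[c]$ is isomorphic to the quotient of $M_c$ by
these images, whichever grading is used. It follows that degree is an
isomorphism invariant: $\deg M\leq d$ if and only if $M[c]=0$ for all
$c\not\leq d$.
\end{note}

\begin{proof}[Proof of Theorem \ref{thm:char}]
An element $\sigma\in G_x$ permutes the pieces of $\Ind_c(V)_x$. On a fixed
piece $\alpha\otimes V$, with $\sigma\alpha=\alpha\psi$, its trace is
$\chi_V(\psi)$. So $\Ind_c(V)$ has character
$\sum_\mu\chi_V(\mu)\binom{X}{\mu}$. The $\chi_V$ span the class functions on
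$G_c$, so these sums have the same span as the $\binom{X}{\mu}$ with
$\mu\subseteq G_c$.
\end{proof}

\subsection{Tensor products}
\begin{proof}[Proof of Theorem \ref{thm:free}(1) and (2)]
Choose finite gradings of $M$ and $N$. The space $M_x\otimes N_x$ is the direct
sum of the spaces $M[A]\otimes N[B]$, which we collect according to the join:
\begin{equation}\label{eq:tensor}
(M\otimes N)[D]=\bigoplus_{A\vee B=D}M[A]\otimes N[B].
\end{equation}
Let $f\colon x\to y$. Two subobjects with join $fD$ are both contained in $[f]$.
So by \eqref{eq:interval}, $f$ is a bijection from the pairs with join $D$ to
the pairs with join $fD$. It also carries $M[A]\otimes N[B]$ isomorphically onto
$M[fA]\otimes N[fB]$. Thus \eqref{eq:tensor} is a grading.

Its pieces are finite-dimensional. If $(M\otimes N)[x]\neq0$, then $1_x$ is the
join of subobjects of types $a$ and $b$ with $M[a]\neq0$ and $N[b]\neq 0$. There
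are finitely many such pairs $(a,b)$, and by Lemma \ref{lem:join} each allows
finitely many $x$. So the grading is finite and $M\otimes N$ is free.

If $\deg M\leq c_1$ and $\deg N\leq c_2$, then $a\leq c_1$ and $b\leq c_2$. The
same lemma gives $x\leq d$ for every $d\geq c_1+c_2$, which is the degree bound.
The rest of (2) follows from Note \ref{note:degree} and the grading
$(M\oplus N)[A]=M[A]\oplus N[A]$.
\end{proof}

\subsection{Dualization}
\begin{proof}[Proof of Theorem \ref{thm:free}(3)]
A finite grading of $M$ gives a decomposition
\begin{equation}\label{eq:dual}
M^*_x:=\Hom_\C(M_x,\C)=\bigoplus_{A\in\Sub(x)}M[A]^*.
\end{equation}
Let a morphism $f$ act on $M[A]^*$ by the inverse transpose of the isomorphism
$M[A]\to M[fA]$. This respects composition, and on automorphisms it is the usual
dual action. By construction \eqref{eq:dual} is a grading with $M^*[c]=M[c]^*$,
so $M^*$ is free of the same degree as $M$.

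For $\varphi\in M[A]^*$ and $v\in M[B]$ we have $(f\varphi)(fv)=\varphi(v)$.
Indeed, this is the definition when $A=B$, and both sides vanish otherwise. So
evaluation is a module map.
\end{proof}

As in \cite{Ga}, the construction of $M^*$ uses a chosen decomposition of $M$.
By Note \ref{note:degree} its isomorphism class does not depend on the choice.

\section{Coinvariants and stabilization}
Let $M$ be any $\CCat$-module and let $x\leq y$. By axiom 3, all morphisms
$x\to y$ induce the same map $M_x\to M_y/G_y$. This map is therefore
$G_x$-invariant, and it descends to a \emph{transition map}
$M_x/G_x\to M_y/G_y$.

\begin{proof}[Proof of Theorem \ref{thm:free}(4)]
We have $\Ind_a(V)_x/G_x=\C[G_x\backslash\Hom(a,x)]\otimes_{G_a}V$. By axiom 3
this is $V/G_a$ if $a\leq x$, and it is zero otherwise. So for a free module
$M$,
\begin{equation}\label{eq:coinv}
M_x/G_x\cong\bigoplus_{a\leq x}M[a]/G_a,
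\end{equation}
and the transition maps are the inclusions of summands. The colimit of these
spaces, which is $\colim M$, is the sum over all $a$. When $\deg M\leq c\leq d$,
every non-zero summand is already present at $x=d$.
\end{proof}

This completes the proof of Theorem \ref{thm:free}. In the applications we use
that the invariants and coinvariants of a finite group over $\C$ agree, by
averaging. In particular taking coinvariants is exact, and for $M$ free and $N$
arbitrary,
\begin{equation}\label{eq:hom}
\Hom_{G_x}(M_x,N_x)\cong(M^*\otimes N)_x/G_x.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:inner}]
For each $d\geq c_1+c_2$ the module $M^*\otimes N$ is free of degree $\leq d$.
So the first claim follows from \eqref{eq:hom} and Theorem \ref{thm:free}(4).
For the second, Theorem \ref{thm:char} lets us assume $P=\chi_M$ and $Q=\chi_N$.
Then $PQ=\chi_{M\otimes N}$ and
$\langle P,Q\rangle_{G_d}=\dim\Hom_{G_d}(M_d,N_d)$.
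\end{proof}

\section{Noetherian property}
An element of $M_c$ determines a map to $M$ from the free module
$\C[\Hom(c,\bullet)]=\Ind_c(\C[G_c])$. So the finitely-generated modules are
exactly the quotients of free ones. Both remaining theorems come from the
following observation.

\begin{lem}[\textbf{Bounded growth}]\label{lem:growth}
If $K$ is a submodule of a free module, then the spaces $K_x/G_x$ have bounded
dimension and their transition maps are injective.
\end{lem}
\begin{proof}
For the free module itself this is visible in \eqref{eq:coinv}. It passes to
submodules because taking coinvariants is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
Assume (2). It is enough to show that a submodule $K$ of a free module $F$ is
finitely generated. Following Gan-Li \cite[\S4]{GL}, we measure a submodule
$L\subseteq F$ by
$$
h_L(x)=\dim\Hom_{G_x}(F_x,L_x).
$$
This function of $x$ is bounded and non-decreasing, by \eqref{eq:hom} and Lemma
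\ref{lem:growth} applied to $F^*\otimes L\subseteq F^*\otimes F$. Moreover,
\begin{equation}\label{eq:strict}
L_x\subsetneq K_x\quad\Longrightarrow\quad h_L(x)<h_K(x),
\end{equation}
since an equivariant projection of $F_x$ onto $K_x$ does not land in $L_x$.

For each of the finitely many positive values of $h_K$, consider the minimal
objects at which that value is taken. They form an antichain. Each of them lies
above one of the finitely many $c$ with $F[c]\neq0$, so the antichain is finite
by (2). Let $L\subseteq K$ be generated by the spaces $K_x$ at all these minimal
objects. Then $L$ is finitely generated.

Suppose $K_y\neq0$, so that $h_K(y)>0$. By axiom 4, one of the chosen objects
$x$ satisfies $x\leq y$ and $h_K(x)=h_K(y)$. Then
$$
h_K(y)=h_K(x)=h_L(x)\leq h_L(y),
$$
and \eqref{eq:strict} forces $L_y=K_y$. Hence $K=L$, which proves (1).

Conversely, let $Y$ be an infinite antichain of objects $\geq c$, and put
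$F=\C[\Hom(c,\bullet)]$. Define a submodule by $K_x=F_x$ if $x\geq y$ for some
$y\in Y$, and $K_x=0$ otherwise. For $y\in Y$ we have $K_y\neq0$, while $K_x=0$
for all $x<y$. So $K$ needs a generator at every $y\in Y$, and (1) fails.
\end{proof}

\begin{remark}
The argument in \cite[\S5]{Ga} shows that an ascending chain of submodules
stabilizes at the objects above a certain $e_0$, and at the objects below $e_0$.
The gap is that objects incomparable with $e_0$ are not treated. Antichains are
a familiar obstruction to the Noetherian property; compare
\cite[Proposition 4.1]{DHN} and the non-Noetherian examples in \cite{PS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Write $M=E/K$ with $E$ free, and put $n(x)=\dim E_x/G_x+\dim K_x/G_x$. By Lemma
\ref{lem:growth}, $n$ is bounded and non-decreasing. Let $U$ consist of the
objects $x$ with $n(y)=n(x)$ for all $y\geq x$. This collection is
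upward-closed. It is cofinal, because an object that maximizes $n$ among the
objects $\geq c$ belongs to $U$.

For $x\in U$ and $y\geq x$, the injective transition maps of $E$ and of $K$ are
bijective by a dimension count. So the transition map of $M=E/K$ is bijective
too.

Finally, $F\otimes M$ and $F^*\otimes M$ are quotients of the free modules
$F\otimes E$ and $F^*\otimes E$. The case just proved applies to them, and
\eqref{eq:hom} gives the statement about intertwiners.
\end{proof}

\section{Example: Colored finite sets}
For a set $I$, let $\FI^{(I)}$ be the category whose objects are finite sets
with a coloring by $I$, and whose morphisms are the color-preserving injections.
When $I$ has $m$ elements this is equivalent to the category $\FI^m$ studied in
\cite{Ga}.

\begin{prop}[\textbf{A non-Noetherian category of $\FI$ type}]
\label{prop:example}
The category $\FI^{(I)}$ has $\FI$ type for every $I$. It satisfies the
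conditions of Theorem \ref{thm:noeth} if and only if $I$ is finite.
\end{prop}
\begin{proof}
Axioms 1, 2 and 4 hold because the objects are finite and the maps are
injective. Axiom 3 holds one color at a time. Pullbacks are intersections: a
commutative square on $a\leftarrow p\to b$ is a pullback exactly when the images
of $a$ and $b$ meet only in the image of $p$. This says that the induced map
from the glued colored set $a\cup_p b$ is injective. So $a\cup_p b$ is a weak
push-out.

If $|I|=m$ is finite, the poset of isomorphism classes is $\N^m$. It has no
infinite antichain (Dickson's lemma), since any infinite sequence has a
subsequence that is non-decreasing in every coordinate. If $I$ is infinite, the
one-point sets of the various colors form an infinite antichain above the empty
set.
\end{proof}

Explicitly, the constant module $\C$ over $\FI^{(\N)}$ is free on one generator
at the empty set. Its submodule supported on the non-empty sets needs a
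generator for each color. On the other hand, the Noetherian property of $\FI^m$
claimed in \cite{Ga} is correct, and Li-Yu \cite{LY} have proved it over every
commutative Noetherian ring.

\end{document}
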